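\documentclass[12pt]{article}
\title{The higher correlation functions of the $\operatorname{Sine}_\beta$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\maketitle

\begin{abstract}
We show that the exact solvability of the $\Sineb$ process is confined to
$\beta=1,2,4$, in two precise senses. For every other rational $\beta$,
including $\beta=6$, evaluating its correlation functions is as hard as
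evaluating the permanent. For every non-integer $\beta$ there are arbitrarily
large $k$ for which the $k$-point function is not a polynomial in functions of
fewer than $k$ of the points.
\end{abstract}

\section{Introduction}

For $\beta>0$, the $\Sineb$ process is the bulk limit of the Gaussian and
circular beta-ensembles \cite{VV,KS}. We normalize its intensity to be
$\frac1{2\pi}$ and write $\rho^{(k)}_\beta$ for the continuous version of its
$k$-point correlation function. At the three classical values, a few functions
of one variable generate all of these:
\begin{align}\label{eq:classical}
\rho_2^{(k)}(x)=\det\left[\frac{\sin((x_i-x_j)/2)}{\pi(x_i-x_j)}\right],\qquad
\rho_\beta^{(k)}(x)=\operatorname{Pf}\left[K_\beta(x_i-x_j)\right],\quad \beta=1,4.
\end{align}
Here $K_1,K_4$ are $2\times2$ matrices built from the sine kernel, its
derivative, its integral and the sign function \cite{ForBook}.

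Qiu, Qu, Yuan, Valk\'o and Venancio \cite{Six}, building on \cite{QV}, recently
expressed $\rho^{(2)}_6$ in terms of Bessel functions. This raises the question
whether $\beta=6$, or any other value, admits a complete solution comparable to
\eqref{eq:classical}. A version of the question is recorded as open in
\cite{EJS}, and a negative answer for generic $\beta$ is suggested in \cite{AN}.

To cover formulas of unknown shape we consider their cost. Let $\Corr_\beta$ be
the following problem: given distinct rationals $x_1,\dots,x_k\in[0,1]$ in binary
and an integer $m$ in unary, output a rational number within $2^{-m}$ of
$\rho_\beta^{(k)}(x_1,\dots,x_k)$. The parameter $\beta$ is fixed, while $k$ is
part of the input. Our main result is a dichotomy.

\begin{theorem}\label{thm:main}
Let $\beta>0$ be rational. If $\beta\in\{1,2,4\}$ then $\Corr_\beta$ can be
solved in polynomial time. Otherwise $\Corr_\beta$ is $\#\mathrm P$-hard: the
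permanent of an integer matrix can be computed in deterministic polynomial time
with an oracle for $\Corr_\beta$.
\end{theorem}

Thus, if $\mathrm P\ne\mathrm{NP}$, there is no efficiently computable formula
for the functions $\rho_6^{(k)}$, $k\ge1$. In particular they are not
determinants or Pfaffians of size $k^{\mathcal O(1)}$ whose entries can be
evaluated in polynomial time, as Bessel functions and their integrals can.

For non-integer $\beta$, rational or not, we prove an obstruction that needs no
hypothesis from complexity theory. Put $\Delta(x)=\prod_{i<j}(x_j-x_i)$, and
write $x_S=(x_j)_{j\in S}$.

\begin{theorem}\label{thm:indep}
Let $\beta>0$, $\beta\notin\Z$. Let $b$ be the denominator of $\beta$ if $\beta$
is rational, and let $b=2$ otherwise. Suppose that $k>b$ and $k\beta\notin\Z$.
Then for every $n\ge k$ the functions
\[
|\Delta(x_S)|^{-\beta}\rho^{(k)}_\beta(x_S),\qquad S\subset\{1,\dots,n\},\quad |S|=k,
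\]
on $\{0<x_1<\dots<x_n<1\}$ are algebraically independent over
$\CC(x_1,\dots,x_n)$. Consequently, $\rho_\beta^{(k)}$ is not a polynomial in
finitely many functions each of which depends on at most $k-1$ of the $k$ points.
\end{theorem}

No regularity is required of the functions in the last sentence. Every
$\beta\notin\{1,2,4\}$ is covered by at least one of the two theorems. Their
limits should be noted. Theorem \ref{thm:main} concerns evaluation to many
digits, and says nothing about rough approximation. For the non-classical
integers $\beta$ we prove hardness, but not the conclusion of Theorem
\ref{thm:indep}.

Exact expressions of other kinds are known. Forrester's formulas for even
$\beta$ \cite[Chapter 13]{ForBook} and Okounkov's for rational $\beta$ \cite{Ok}
involve sums over partitions or multiple integrals. Sinclair and Wells \cite{SW}
give hyperpfaffian expressions for finite ensembles when $\beta$ is an even
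square. Assiotis and Najnudel \cite{AN} write $\rho_\beta^{(k)}$, for all
$\beta$, as a moment of a random entire function. The nearest hardness results
that we know of concern powers and products of determinantal measures, see
\cite{OM} and its references. There an arbitrary matrix is part of the input. In
Theorem \ref{thm:main} the process is fixed, and only the points can be chosen.

Both proofs start from the expansion of $\rho_\beta^{(k)}$ when all the points
are close together (Proposition \ref{prop:small}). Its Taylor coefficients depend
rationally on $k$, and a suitable pole isolates one rectangular Jack polynomial.
Jack duality then gives access to the two exponents $\beta$ and $4/\beta$. The
reduction from the permanent works as soon as one of them is not an integer, and
both are integers exactly when $\beta=1,2,4$. The first non-analytic term of the
expansion is a Lauricella integral, whose monodromy gives Theorem
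\ref{thm:indep}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\theta=\beta/2$. Let $\E_{n,\delta}$ denote expectation for the
circular Jacobi ensemble, whose density on $[-\pi,\pi)^n$ is proportional to
$|\Delta(e^{i\phi})|^\beta\prod_l|1-e^{i\phi_l}|^{2\delta}$. Set
\begin{align}\label{eq:fn}
f_n(z)=\prod_{l=1}^n\frac{\sin((\phi_l-z/n)/2)}{\sin(\phi_l/2)}
=e^{-iz/2}\prod_{l=1}^n\bigl(1+(e^{iz/n}-1)s_l\bigr),\qquad s_l=\frac1{1-e^{i\phi_l}}.
\end{align}
We use Theorem 1.8 of \cite{AN} and the convergence established in its proof.
This form of the constant can be found in \cite{Fang2}.

\begin{theorem}[\cite{AN}]\label{thm:AN}
For $x\in\R^k$ the limit
$G_k(x)=\lim_{n\to\infty}\E_{n,k\theta}\prod_{j=1}^k|f_n(x_j)|^\beta$ exists, and
\[
\rho_\beta^{(k)}(x)=C_k|\Delta(x)|^\beta G_k(x),\qquad
C_k=\frac{\theta^{\theta k(k-1)}\Gamma(1+\theta)^k}{(2\pi)^k}
\prod_{j=0}^{k-1}\frac{\Gamma(1+j\theta)}{\Gamma(1+(k+j)\theta)}.
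\]
\end{theorem}
(In \cite{AN} the first point is moved to $0$. By rotation invariance this does
not change the expectation.)

Next we recall some facts from \cite[Section VI.10]{Mac}. For $\gamma>0$ let
$P^\gamma_\mu,Q^\gamma_\mu$ be the dual Jack functions with parameter
$\alpha=1/\gamma$. Their ratio is an explicit positive product over the boxes of
$\mu$. We write $F[u]$ for the value of a symmetric function when the power sums
are specialized to $p_m=u_m$. The box $(i,j)$ has content
$c_\gamma(i,j)=j-1-\gamma(i-1)$, and $(M^N)$ is the rectangle with $N$ rows of
length $M$. The Cauchy identity and the duality are
\begin{align}
\exp\Bigl(\gamma\sum_{m\ge1}\frac{p_m(z)u_m}m\Bigr)&=\sum_\mu P^\gamma_\mu(z)Q^\gamma_\mu[u],\label{eq:cauchy}\\
Q^{1/\gamma}_{\mu'}[u]&=P^\gamma_\mu\bigl[((-1)^{m-1}u_m/\gamma)_{m\ge1}\bigr].\label{eq:dual}
\end{align}
In $N$ variables we have $P^\gamma_{\mu+(M^N)}=(z_1\cdots z_N)^MP^\gamma_\mu$. If
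$\langle\cdot\rangle$ is the average over the torus $|z_1|=\dots=|z_N|=1$ with
density proportional to $|\Delta(z)|^{2\gamma}$, then for partitions with at most
$N$ rows
\begin{align}\label{eq:orth}
\bigl\langle P^\gamma_\mu(z)Q^\gamma_\lambda(\bar z)\bigr\rangle=\mathbf 1_{\mu=\lambda}\,n_\mu,\qquad
n_\mu=\prod_{\square\in\mu}\frac{\gamma N+c_\gamma(\square)}{\gamma N+1-\gamma+c_\gamma(\square)}>0.
\end{align}
The monomial coefficients of $P^\gamma_\mu$ are rational in $\gamma$, with no
positive poles. Those of the integral form $J_\mu$ are polynomials in $\alpha$ of
degree at most $|\mu|$ with nonnegative integer coefficients \cite{KnS}, and are
at most $|\mu|!$ at $\alpha=1$. Hence, for fixed rational $\gamma$, the
coefficients of $Q^\gamma_\mu$ in the power sums can be written with a common
denominator and numerators of $|\mu|^{\mathcal O(1)}$ bits.

Kadell's integral \cite{Kad}, continued from the Jacobi to the Cauchy weight as
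in \cite[Section 2.2]{For22}, gives
\begin{align}\label{eq:kadell}
\E_{n,\delta}P^\theta_\mu(s_1,\dots,s_n)=P^\theta_\mu(1^n)\,r_\mu(\delta),\qquad
r_\mu(\delta)=\prod_{\square\in\mu}\frac{\delta-c_\theta(\square)}{2\delta-c_\theta(\square)},
\end{align}
for $|\mu|<2\delta+1$. As $n\to\infty$, $n^{-|\mu|}P^\theta_\mu(1^n)$ tends to
$\pi_\mu=\prod_{\square\in\mu}(\operatorname{arm}(\square)/\theta+\operatorname{leg}(\square)+1)^{-1}$.
Define
\[
\Omega_{d,\delta}[u]=\sum_{|\mu|=d}\pi_\mu\, r_\mu(\delta)\,Q^\theta_\mu[u].
\]
For $x\in\R^k$ and $d<k\beta+1$ define the homogeneous polynomials $g_d$ by
\begin{align}\label{eq:gd}
\sum_{j=0}^d\frac{(i\theta p_1(x))^{d-j}}{(d-j)!}\,g_j(x)=(-i)^d\,\Omega_{d,k\theta}[-2p(x)],
\end{align}
where $p(x)=(p_m(x))_{m\ge1}$.

\begin{proposition}\label{prop:small}
Let $\beta>0$, $k\ge2$, $\nu=k\beta+1$ and $x\in[-1,1]^k$.

\noindent(a) There is a constant $c=c(\beta)$ such that for integers
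$0\le D\le k\beta-1$ and $0<\eps\le\frac14$,
\[
\Bigl|G_k(\eps x)-\sum_{d\le D}g_d(x)\eps^d\Bigr|\le e^{ck}\eps^{D+1}.
\]
(b) If $k\beta\notin\Z$ and $x_1<\dots<x_k$, then as $\eps\downarrow0$
\[
G_k(\eps x)=\sum_{d<\nu}g_d(x)\eps^d+\frac{C_{k+1}}{C_k}I(x)\eps^\nu+o(\eps^\nu),
\]
where
\begin{align}\label{eq:I}
I(x)=-2\sum_{j=1}^{k-1}\frac{\sin(j\pi\theta)\sin((k-j)\pi\theta)}{\cos(k\pi\theta)}
\int_{x_j}^{x_{j+1}}\prod_{l=1}^k|u-x_l|^\beta\,du.
\end{align}
\end{proposition}

The proof is in Section \ref{sec:small}. The terms of order two and four, and
part (b) for $k\beta<1$, are due to Fang \cite{Fang1,Fang2,Fang3}. For example,
\eqref{eq:gd} gives
$g_2=-\frac{\beta^2}{8(k\beta-1)(2k+1)}\sum_{i<j}(x_i-x_j)^2$, as in \cite{Fang1}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix a rational $\beta>0$. We call a rational-valued quantity \emph{accessible} if
it can be computed exactly in polynomial time with an oracle for $\Corr_\beta$.
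Degrees and numbers of variables are given in unary, and rational numbers in
binary. We repeatedly use the fact that a rational function of one variable, with
a known denominator and a numerator of polynomially bounded degree, can be
recovered in polynomial time by interpolation.

\begin{lemma}\label{lem:rect}
Write $\theta=a/b$ in lowest terms. The number $Q^\theta_{(M^N)}[u]$ is accessible
for rational $u_1,\dots,u_{MN}$, provided that $b(M-1)-a(N-1)$ is odd.
\end{lemma}

\begin{proof}
Let $d=MN$. To \emph{approximate} a number will mean to compute $m$ binary digits
of it, using the oracle, in time polynomial in $m$ and the input size. The
polynomials below have coefficients of polynomial bit length, so exponentially
small errors in their arguments are harmless. The final answer is a rational
number of polynomial bit length. It is therefore enough to approximate it, and
then recover it by continued fractions.

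Let $k\ge\max(2,d,(d+1)/\beta)$ and let $x\in[0,1]^k$ have distinct rational
coordinates. By Theorem \ref{thm:AN} we can approximate $G_k(h\eps x)$,
$h=1,\dots,d+1$, for an exponentially small $\eps$. Interpolating and applying
Proposition \ref{prop:small}(a) with $D=d$, we obtain $g_0(x),\dots,g_d(x)$ with
error at most $e^{ck}2^{d^{\mathcal O(1)}}\eps$. Hence we can approximate
$\Omega_{d,k\theta}[-2p(x)]$. By perturbation the coordinates need not be
distinct. Padding with zeros, we can thus approximate
$\Omega_{d,k\theta}[-2p(x)]$ for any $x\in[0,1]^d$ and any such $k$.

Now let $\mathcal B=\{(i,j):ij\le d\}$, which contains every diagram of size $d$.
Then
\[
\Omega_{d,\delta}[u]\prod_{\square\in\mathcal B}(2\delta-c_\theta(\square))
=\sum_{|\mu|=d}\pi_\mu Q^\theta_\mu[u]\prod_{\square\in\mu}(\delta-c_\theta(\square))
\prod_{\square\in\mathcal B\setminus\mu}(2\delta-c_\theta(\square))
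\]
is a polynomial in $\delta$ of degree at most $d^2$. Using $d^2+1$ consecutive
values of $k$ we can approximate it, for $u=-2p(x)$, at
$\delta_0=\frac12c_\theta(N,M)$. Every $\mu\ne(M^N)$ of size $d$ misses the box
$(N,M)$, so its term vanishes at $\delta_0$. For $\mu=(M^N)$ neither product
vanishes. Indeed, all contents lie in $\frac1b\Z$, while
$\delta_0\notin\frac1b\Z$ by the parity assumption. Also, a box $(i,j)$ of
content $2\delta_0$ has $j-M=\theta(i-N)$, so it lies either in the rectangle or
outside $\mathcal B$. We can therefore approximate $Q^\theta_{(M^N)}[-2p(x)]$ for
$x\in[0,1]^d$.

It remains to pass to an arbitrary $u$ (compare \cite{BJ}). Let $x_j^0=j/(d+1)$
and $u(t)=tu-2(1-t)p(x^0)$. Newton's identities give the monic polynomial of
degree $d$ whose roots have power sums $-u_m(t)/2$, $m\le d$. For $t=0$ its values
at the points $(j+\frac12)/(d+1)$, $0\le j\le d$, alternate in sign and have
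modulus at least $(2d+2)^{-d}$. So for exponentially small $t$ it has $d$ roots in
$(0,1)$, which we can approximate by bisection. This gives
$Q^\theta_{(M^N)}[u(t)]$ at $d+1$ small values of $t$. It is a polynomial in $t$
of degree at most $d$, and we evaluate it at $t=1$.
\end{proof}

From now on assume $\beta\notin\{1,2,4\}$. Then $\beta$ and $4/\beta$ are not both
integers, so we can fix
\[
\gamma\in\{\theta,1/\theta\}\qquad\text{with}\qquad 2\gamma\notin\Z.
\]
The condition of Lemma \ref{lem:rect} holds if $N$ is even and $M\equiv a$, and
also if $M$ is even and $N\equiv b\pmod 2$. Together with \eqref{eq:dual} this
shows that
\begin{align}\label{eq:access}
Q^\gamma_{(M^N)}[u]\text{ is accessible for even $N$ and all $M$ of one fixed parity.}
\end{align}

For Laurent polynomials $h_1,\dots,h_N$ over $\Q$ and positive integer
\emph{charges} $q_1,\dots,q_N$, consider the constant term
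\[
T(q;h)=\CT\Bigl[\prod_{j=1}^Nh_j(v_j)\prod_{i<j}(1-v_i/v_j)^{2\gamma q_iq_j}\Bigr],
\]
with each factor expanded in nonnegative powers of $v_i/v_j$. This is a finite
sum. Indeed, if the $h_j$ have exponents in $[-B,B]$, then a monomial
$\prod(v_i/v_j)^{n_{ij}}=\prod v_j^{e_j}$ can contribute only if
\begin{align}\label{eq:finite}
\sum_{i<j}(j-i)n_{ij}=-\sum_j je_j\le S:=N^2B.
\end{align}

\begin{lemma}\label{lem:CT}
$T(q;h)$ is accessible when all charges are equal to $1$.
\end{lemma}

We deduce this from \eqref{eq:access} in Section \ref{sec:reduction}. The next
lemma lets us add charges.

\begin{lemma}\label{lem:merge}
Suppose that $T(q;h)$ is accessible for charges in a fixed finite set
$\mathcal Q$. If $q',q''\in\mathcal Q$ and $\omega=2\gamma q'q''\notin\Z$, then it
is accessible for charges in $\mathcal Q\cup\{q'+q''\}$.
\end{lemma}

\begin{proof}
Say that $p$ variables have charge $q'+q''$. Replace each such $v_j$ by two
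consecutive variables $v',v''$ with charges $q',q''$ and Laurent polynomials
$(v')^{-K}h_j(v')$ and $(v'')^K$. The resulting constant term $T_K$ is accessible.

Write $(1-v'/v'')^\omega=\sum_na_n(v'/v'')^n$. Then
$a_{n+1}/a_n=(n-\omega)/(n+1)$, so no $a_n$ vanishes. Expand all factors other than
these $p$ and the powers $(v''/v')^K$. A term containing $(v')^{e'}(v'')^{e''}$
can contribute only if $e'+e''=0$, and the pair then gives it the weight
$a_{K+e''}$. The terms that can contribute are exactly those that become constant
on setting $v'=v''$ in every pair. They do not depend on $K$, and their
coefficients add up to $T(q;h)$. They have $|e''|\le S$, by the argument for
\eqref{eq:finite} with both members of a pair given the same index.

So for $K\ge S$ the ratio $T_K/a_K^p$ is a rational function of $K$ with
denominator $\prod_{s=1}^S((K+s)(K-s-\omega))^p$. Its limit at infinity is
$T(q;h)$, which we find by interpolation.
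\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\beta=1,2,4$ the entries in \eqref{eq:classical} can be computed to
$m+\mathcal O(k\log k)$ digits from their power series, and determinants and
Pfaffians take polynomial time.

Otherwise let $b\ge2$ be the denominator of $2\gamma$. By Lemmas \ref{lem:CT} and
\ref{lem:merge} we may start from the charge $1$ and add any two available charges
whose product is not divisible by $b$. Adding $1$ repeatedly gives $2,\dots,b$. If
$b=2$ take $r=2$. If $b\ge3$, form $b+1=(b-1)+2$ and then $r=2b=(b-1)+(b+1)$. In
both cases $e=2\gamma r^2$ is a positive even integer. The number of uses of Lemma
\ref{lem:merge} depends only on $\beta$, so $T(q;h)$ is accessible when all
charges equal $r$. In this case the product over pairs is the Laurent polynomial
$\Delta(v)^e\prod_jv_j^{-e(j-1)}$, with exponents in $[-eN,eN]$.

Given an $N\times N$ integer matrix $A$, take
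\[
h_j(v)=\sum_{l=1}^NA_{jl}\,l^{e(j-1)}\sum_{|s|\le eN}(l/v)^s .
\]
Taking the constant term against the inner sum evaluates at $v=l$. Since $e$ is
even and positive,
\[
T(q;h)=\sum_{l_1,\dots,l_N=1}^N\Delta(l_1,\dots,l_N)^e\prod_jA_{jl_j}
=\Delta(1,\dots,N)^e\operatorname{per}A.
\]
The permanent is $\#\mathrm P$-hard \cite{Val}, which completes the proof.
\end{proof}

\section{Reduction of the constant terms to Jack polynomials}\label{sec:reduction}

In this section we prove Lemma \ref{lem:CT}. The idea is that a single polynomial
$H$ has independent Taylor expansions at $N$ different points, so it can play the
role of $N$ different functions.

Let $\mathcal M_M$ be the operator on symmetric polynomials in $N$ variables given
by
\[
\mathcal M_MP^\gamma_\mu=\prod_{\square\in\mu}
\frac{M+\gamma N+c_\gamma(\square)}{M+\gamma N+1-\gamma+c_\gamma(\square)}\;P^\gamma_\mu .
\]
For an integer $M\ge0$ the eigenvalue is $n_{\mu+(M^N)}/n_{(M^N)}$. Hence
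\eqref{eq:cauchy} and \eqref{eq:orth} give, for $|x_i|<1$,
\begin{align}\label{eq:average}
\Bigl\langle F(z)\prod_jz_j^M\prod_{i,j}(1-x_i/z_j)^{-\gamma}\Bigr\rangle
=n_{(M^N)}(x_1\cdots x_N)^M(\mathcal M_MF)(x).
\end{align}
Take $F(z)=\prod_jH(z_j)$ with $H$ monic of degree $L$, and define $u$ by
\[
\exp\Bigl(\gamma\sum_m\frac{u_mz^{-m}}m\Bigr)=z^{-L}H(z)\prod_i(1-x_i/z)^{-\gamma}.
\]
By the same two identities the left side of \eqref{eq:average} equals
$Q^\gamma_{((M+L)^N)}[u]$; this is the integral representation of \cite{MY}. The
resulting identity is polynomial in $x$, so it holds for all $x$. By
\eqref{eq:access}, $(\mathcal M_MF)(x)$ is therefore accessible for $H$ over $\Q$,
nonzero rational $x_j$, even $N$, and $M+L$ of the appropriate parity.

We need a local description of $\mathcal M_M$. Fix distinct nonzero
$x_1,\dots,x_N$, set $z_j=x_j(1+y_j)$, and introduce the power series
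\[
W(y)=\prod_{i<j}\Bigl(\frac{z_i-z_j}{x_i-x_j}\Bigr)^{2\gamma}
\prod_{i\ne j}\Bigl(\frac{z_j-x_i}{x_j-x_i}\Bigr)^{-\gamma},\qquad W(0)=1.
\]
Let $\Lambda_M$ act on power series termwise, and in each variable separately, by
\[
\Lambda_M[y^m]=\frac{(\gamma-1)(\gamma-2)\cdots(\gamma-m)}{(M+1)(M+2)\cdots(M+m)}.
\]
Its values are formal power series in $1/M$. The following lemma is a formal
relative of the integral $Q$-operator of \cite{KMS}.

\begin{lemma}\label{lem:local}
For every $\gamma>0$ and every symmetric polynomial $F$ we have
\[
(\mathcal M_MF)(x)\,\Lambda_M[W]=\Lambda_M[W(y)F(z)]
\]
as formal power series in $1/M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:CT}]
Appending a last variable with $h_{N+1}=1$ does not change the constant term, so
we may assume that $N$ is even.

\emph{Step 1.} Let the $x_j$ be rational. Let $\ell_1,\dots,\ell_N$ be rational
linear functionals on power series in one variable that depend only on the
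coefficients of degree at most $K$. Put $\ell=\ell_1\otimes\dots\otimes\ell_N$. We
show that $\ell(W)$ is accessible.

As $M\to\infty$, the matrix $(M^{m+s}\Lambda_M[y^{m+s}])_{0\le m,s\le K}$ tends to
$((-1)^{m+s}(1-\gamma)_{m+s})$, where $(\cdot)_m$ is the rising factorial. The
determinant of the limit is the Laguerre moment determinant
$\prod_{m=0}^Km!\,(1-\gamma)_m$. It is nonzero because $\gamma\notin\Z$. Hence we
can compute polynomials $H_j(y)=\sum_{s\le K}H_{j,s}y^s$ over $\Q(M)$ with
\[
\Lambda_M[y^mH_j]=\ell_j(y^m)\quad(m\le K),\qquad H_{j,s}=\mathcal O(M^{K+s}).
\]
For $m>K$ this bound gives $\Lambda_M[y^mH_j]=\mathcal O(M^{K-m})$. Let $H$ be the
monic polynomial of degree $L=N(2K+1)$ that satisfies
$H(x_j(1+y))\equiv H_j(y)\pmod{y^{2K+1}}$ for all $j$. Its coefficients lie in
$\Q(M)$ and are $\mathcal O(M^{2K})$. It follows that for all $m\ge0$
\[
\Lambda_M[y^mH(x_j(1+y))]=\ell_j(y^m)+\mathcal O(1/M).
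\]
By linearity Lemma \ref{lem:local} applies to $F=\prod_jH(z_j)$. Since
$\Lambda_M[W]=1+\mathcal O(1/M)$, we get
\[
\lim_{M\to\infty}(\mathcal M_MF)(x)=\ell(W).
\]
Only partitions $\mu\subset(L^N)$ occur in $F$. If $E(M)$ is a common denominator
for the coefficients of $H$, then $(\mathcal M_MF)(x)$ is a rational function of
$M$ with denominator
$E(M)^N\prod_{\square\in(L^N)}(M+\gamma N+1-\gamma+c_\gamma(\square))$. This has
polynomially bounded degree. Evaluating at integers $M$ of the appropriate parity
with $E(M)\ne0$ and interpolating, we obtain $\ell(W)$.

\emph{Step 2.} Take $x_j=t^{-j}$ with rational $t\in(0,1)$, and put $v_j=1+y_j$.
For $i<j$,
\[
\frac{z_i-z_j}{x_i-x_j}=v_j\,\frac{1-t^{j-i}v_i/v_j}{1-t^{j-i}}.
\]
An invertible power series in the single variable $y_j$ can be absorbed into
$\ell_j$. So by Step 1 we have access, for any $\ell$, to
\[
R(t)=\ell\Bigl(\prod_{i<j}\Bigl(1+\frac{t^{j-i}}{1-t^{j-i}}(1-v_i/v_j)\Bigr)^{2\gamma}\Bigr).
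\]
Powers of $1-v_i/v_j$ higher than $2K$ do not contribute. Hence
$R(t)\prod_{i<j}(1-t^{j-i})^{2K}$ is a polynomial of degree at most $2KN^3$, and
we can find it by interpolation. We can then compute the Taylor coefficients of
\[
R(t)\prod_{i<j}(1-t^{j-i})^{2\gamma}=\sum_{s\ge0}t^s\ell(U_s),
\quad\text{where}\quad
\sum_{s\ge0}t^sU_s=\prod_{i<j}(1-t^{j-i}v_i/v_j)^{2\gamma}.
\]
Here $U_s$ is a Laurent polynomial with exponents in $[-s,s]$. Take $K=2S$, with
$S$ from \eqref{eq:finite}. The functions $(1+y)^e$, $|e|\le S$, are linearly
independent modulo $y^{K+1}$. So we can choose $\ell_j$ with
$\ell_j(v^e)=\CT[h_j(v)v^e]$ for $|e|\le S$. Then $T(q;h)=\sum_{s\le S}\ell(U_s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
For fixed $F$ and $x$, the coefficient of each power of $1/M$ on either side is a
rational function of $\gamma$ without positive poles. We may therefore assume that
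$\gamma$ is a positive integer. Then $\Lambda_M[y^m]=0$ for $m\ge\gamma$, so both
sides are rational in $M$, and we may take $M$ to be a positive integer as well.
By homogeneity we may assume $|x_i|<1$.

Up to a nonzero factor that does not depend on $F$, the left side of
\eqref{eq:average} is
\[
\oint\cdots\oint F(z)\,\Delta(z)^{2\gamma}\prod_jz_j^{M+\gamma-1}
\prod_{i,j}(z_j-x_i)^{-\gamma}\,dz_1\cdots dz_N .
\]
This is a sum of residues in which each $z_j$ is assigned to some $x_i$. Suppose
that $r\ge2$ variables are assigned to the same point. The residue extracts a
Taylor coefficient of total degree $r(\gamma-1)$ in these variables, whereas
$\Delta^{2\gamma}$ vanishes there to the higher order $\gamma r(r-1)$. So only the
$N!$ bijective assignments contribute, and they contribute equally. Each is a
multiple, not depending on $F$, of the coefficient of $\prod_jy_j^{\gamma-1}$ in
$W(y)F(z)\prod_j(1+y_j)^{M+\gamma-1}$. Since
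\[
\binom{M+\gamma-1}{\gamma-1-m}=\binom{M+\gamma-1}{\gamma-1}\Lambda_M[y^m],
\]
we get $(\mathcal M_MF)(x)=c\,\Lambda_M[WF]$ with $c$ independent of $F$. Taking
$F=1$ gives $c\,\Lambda_M[W]=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:indep}}\label{sec:indep}

We use the classical monodromy of Lauricella integrals (see \cite{DM}), together
with the familiar construction of Brunnian braids as iterated commutators.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
\emph{Step 1: passing to the integrals.} Suppose that a nonzero polynomial in $x$
and the $G_k(x_S)$ vanishes identically. Rewrite it as a nonzero polynomial in $x$
and $Y_S=G_k(x_S)-\sum_{d<\nu}g_d(x_S)$. Give each $x_j$ weight $1$ and each $Y_S$
weight $\nu$. Replace $x$ by $\eps x$ and let $\eps\downarrow0$. By Proposition
\ref{prop:small}(b), the part of lowest weight gives a nontrivial relation among
the functions $I_S=I(x_S)$. So it is enough to show that these are algebraically
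independent over $\CC(x)$.

\emph{Step 2: monodromy for one set $S$.} Put $t=e^{2\pi i\beta}$, so that $t\ne1$
and $t^k\ne1$. Label the points of $S$ by $1,\dots,k$, and let
$J_j=\int_i^{x_j}\prod_l(u-x_l)^\beta du$, with principal branches in the upper
half-plane. We map $V=\{c\in\CC^k:\sum c_j=0\}$ to analytic germs in $x$ by
$c\mapsto\sum c_jJ_j$. The image $V_S$ is invariant under continuation along
braids. It contains $I_S$, because $J_{j+1}-J_j$ is a nonzero multiple of the
$j$th integral in \eqref{eq:I}.

For a set $C$ of indices let $A_C$ be the following loop. The points of $C$ move
down into a disc in the lower half-plane, the disc makes one counterclockwise
turn, and the points move back up. Suppose that $C$ is consecutive in $S$. For
$j\in C$, the path to $x_j$ now first goes around all the points of $C$, and a
simple loop around $x_l$ contributes $(1-t)J_l$. So $A_C$ fixes the basis vector
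$e_j$ for $j\notin C$, while for $j\in C$
\begin{align}\label{eq:twist}
A_Ce_j=t^{|C|}e_j+v_C,\qquad v_C=(1-t)\sum_{l\in C}t^{\,l-\min C}e_l .
\end{align}
In particular
\begin{align}\label{eq:pair}
(A_{\{j,j+1\}}-1)c=(t-1)(tc_j-c_{j+1})(e_j-e_{j+1}).
\end{align}
As $t^k\ne1$, a nonzero $c\in V$ cannot satisfy $c_{j+1}=tc_j$ for all $j$. By
\eqref{eq:pair}, a nonzero invariant subspace of $V$ therefore contains some
$e_j-e_{j+1}$, and then all of these vectors. So $V$ is irreducible, and the
nonzero map $V\to V_S$ is an isomorphism.

The coefficient with $j=1$ in \eqref{eq:I} vanishes only if $(k-1)\theta\in\Z$. In
that case the coefficient with $j=2$ does not vanish. Hence $I_S\ne0$.

\emph{Step 3: derivations.} The loops $A_C$, $C\subset\{1,\dots,n\}$, generate a
group $\Gamma$ acting on the external direct sum $\mathcal V=\bigoplus_SV_S$. Let
$\mathcal J\subset\CC[x]\otimes\operatorname{Sym}(\mathcal V)$ be the ideal of
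polynomial relations among the germs. It is invariant under $\Gamma$. Each
endomorphism of $\mathcal V$ extends to a $\CC[x]$-linear derivation. Those that
preserve $\mathcal J$ form a Lie algebra $\mathfrak g$, which is stable under
conjugation by $\Gamma$.

Let $|C|=b$. On $V_S$ the operator $A_C$ is conjugate to \eqref{eq:twist} for a
consecutive set of $r=|C\cap S|$ points, because the two braids are conjugate. It
is trivial if $r\le1$. If $t^r\ne1$ it is diagonalizable with eigenvalues $1$ and
$t^r$: the operator \eqref{eq:twist} fixes $v_C$ and multiplies $e_j-v_C/(1-t^r)$
by $t^r$. Hence $A_C^b=1$ on $V_S$ whenever $C\not\subset S$.

Define $N_C$ on $V_S$ to be $0$ if $C\not\subset S$, and $A_C-1$ if $C\subset S$.
In the second case, \eqref{eq:twist} for rational $\beta$ and \eqref{eq:pair} for
irrational $\beta$ show that $N_C$ has rank one and $N_C^2=(t^b-1)N_C$. So on
$\mathcal V$ we have $A_C^{bm}=1+a_mN_C$, where $a_m=bm$ for rational $\beta$ and
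$a_m=(t^{4m}-1)/(t^2-1)$ for irrational $\beta$. The $a_m$ take infinitely many
values. For $P\in\mathcal J$, the image of $P$ under $1+aN_C$ is a polynomial in
$a$ that lies in $\mathcal J$ at all these values. So its linear coefficient lies
in $\mathcal J$, which means that $N_C\in\mathfrak g$.

\emph{Step 4: isolating one set.} Fix $S$. Cover it by distinct blocks
$C_1,\dots,C_s$ of $b$ consecutive elements, such that $C_i$ meets $C_j$ exactly
when $|i-j|\le1$. To do this, start each block at the last element of the previous
one, and if elements are left over, finish with the last $b$ elements of $S$. We
have $s\ge2$ because $k>b$. With $N_i=N_{C_i}$, set
\[
X=[\cdots[[N_1,N_2],N_3],\dots,N_s]\in\mathfrak g .
\]
If $S'\ne S$ then some $C_i\not\subset S'$, so $X=0$ on $V_{S'}$.

On $V_S$ we have $N_i=v_i\otimes\varphi_i$, where the vector $v_i$ and the
functional $\varphi_i$ have support $C_i$. Thus $\varphi_i(v_j)=0$ for
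$|i-j|\ge2$. For $|i-j|=1$ we have $\varphi_i(v_j)\ne0$. For irrational $\beta$
this follows from \eqref{eq:pair}. For rational $\beta$, \eqref{eq:twist} shows
that $\varphi_i(v_j)$ is a power of $t$ times $1-t^{|C_i\cap C_j|}$. By induction
on $s$,
\[
X|_{V_S}=N_1\cdots N_s+(-1)^{s-1}N_s\cdots N_1
=\alpha\,v_1\otimes\varphi_s+\alpha'\,v_s\otimes\varphi_1,\qquad\alpha\alpha'\ne0.
\]
This is nonzero, as $v_1$ and $v_s$ are linearly independent. By irreducibility
the $\Gamma$-orbit of $I_S$ spans $V_S$. Hence some conjugate
$X_S=g^{-1}Xg\in\mathfrak g$ satisfies $X_SI_S\ne0$, and it still vanishes on all
other $V_{S'}$.

Suppose that $P\in\mathcal J$ is a nonzero polynomial in $x$ and the $I_S$, of
least degree in the latter. Applying $X_S$ gives
$(X_SI_S)\,\partial P/\partial I_S\in\mathcal J$. The first factor is a nonzero
analytic germ, so $\partial P/\partial I_S\in\mathcal J$. By minimality all these
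derivatives are zero. Then $P$ is a nonzero polynomial in $x$ alone that vanishes
identically, a contradiction.

\emph{Step 5: the last assertion.} Suppose that $\rho_\beta^{(k)}$ is a polynomial
in finitely many functions of at most $k-1$ of the points. Since $k\ge3$, so is
$G_k$. The $\binom nk$ functions $G_k(x_S)$ are then polynomials in
$\mathcal O(n^{k-1})$ functions. For large $n$ they are algebraically dependent,
contrary to what we have proved.
\end{proof}

\section{Small distance asymptotics}\label{sec:small}

We decompose according to the particle nearest to the origin. Selecting a particle
raises $\delta$ by $\theta$, a device also used in \cite{Fang2}. We will need the
bound (compare \cite{AN,Fang2})
\begin{align}\label{eq:moment}
\E_{n,\delta}|f_n(z)|^{2\delta}\le e^{\delta|\Im z|},\qquad z\in\CC .
\end{align}
To see it, note that
$w\mapsto\E_{n,\delta}\prod_l|(w-e^{i\phi_l})/(1-e^{i\phi_l})|^{2\delta}$ is
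subharmonic, and equals $1$ on the unit circle by rotation invariance. This gives
\eqref{eq:moment} for $\Im z\ge0$, and $f_n(\bar z)=\overline{f_n(z)}$ gives the
rest.

\begin{proof}[Proof of Proposition \ref{prop:small}]
Write $\E=\E_{n,k\theta}$ and $\eta=\min_l|n\phi_l|$. For $\tau\in\CC$ put
$Z(\tau)=\prod_j|f_n(\tau x_j)|^\beta$. In the disc $|\tau|<\eta$ this is the
modulus of the analytic function
$\prod_jf_n(\tau x_j)^\beta=\sum_d\Xi_d\tau^d$, and the two agree for real $\tau$
in the disc. By \eqref{eq:fn} and \eqref{eq:cauchy}, as power series in $\tau$,
\[
e^{i\theta\tau p_1(x)}\sum_d\Xi_d\tau^d=\sum_\mu P^\theta_\mu(s/n)\,Q^\theta_\mu[-2p(v)],
\qquad v_j=n(1-e^{i\tau x_j/n}).
\]
Since $v_j\to-i\tau x_j$, \eqref{eq:kadell} gives $\E\,\Xi_d\to g_d(x)$ for
$d<\nu$. Hence for $D<\nu$
\[
G_k(\eps x)-\sum_{d\le D}g_d(x)\eps^d=\lim_{n\to\infty}\E R,\qquad
R=Z(\eps)-\sum_{d\le D}\Xi_d\eps^d .
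\]

Let the particle nearest to $0$ be at $\lambda/n$, and put
$\sigma(z)=2n\sin(z/2n)$. Then $f_n(z)=\psi(z)\sigma(\lambda-z)/\sigma(\lambda)$,
where $\psi(z)=f_{n-1}(\frac{n-1}nz)$ is formed from the other particles. Let
$\eta'$ be the minimum of $|n\phi_l|$ over those particles. Comparing densities,
for a symmetric function $\Psi$ of the configuration we have
\begin{align}\label{eq:nearest}
\E\Psi=\kappa_n\int_{-\pi n}^{\pi n}|\sigma(\lambda)|^{k\beta}\,
\E_{n-1,(k+1)\theta}\bigl[|\psi(\lambda)|^\beta\mathbf 1_{\eta'>|\lambda|}\Psi\bigr]\,d\lambda .
\end{align}
The constant $\kappa_n$ is a ratio of Morris integrals, and
$\kappa_n\to\kappa=C_{k+1}/C_k$ (see \cite[Section 6]{Fang2}). Note that
$\kappa\le e^{\mathcal O(k)}$.

Let $\mathcal E_1=\{\eta>\frac12\}$, and let $\mathcal E_w=\{\frac w2<\eta\le w\}$
for $w=\frac12,\frac14,\dots$. There is an $A\le e^{\mathcal O(k)}$ such that for
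all large $n$
\begin{align}\label{eq:dyadic}
\E[Z(\tau);\mathcal E_w]\le A\,w\max(w,|\tau|)^{k\beta},\qquad|\tau|\le1 .
\end{align}
For $w=1$ this follows from H\"older's inequality and \eqref{eq:moment}. For $w<1$
we use \eqref{eq:nearest}. The powers of $\sigma(\lambda)$ cancel, and
$|\sigma(\lambda-\tau x_j)|\le3\max(w,|\tau|)$. The product of the $k+1$ factors
$|\psi|^\beta$ has expectation at most $e^{k\theta}$, again by H\"older's
inequality and \eqref{eq:moment}.

Cauchy's formula on $|\tau|=w/2$ now gives
$\E[|\Xi_d|;\mathcal E_w]\le Aw^\nu(2/w)^d$. For $\eps\le\frac14$ we obtain
\begin{align}\label{eq:remainder}
\E[|R|;\mathcal E_w]\le
\begin{cases}
2Aw^\nu(2\eps/w)^{D+1},&w\ge4\eps,\\
Aw(4\eps)^{k\beta}+(D+1)Aw^\nu(4\eps/w)^D,&w<4\eps.
\end{cases}
\end{align}
If $D+1\le k\beta$, the sum over $w$ is at most $(2D+8)A(4\eps)^{D+1}$. This proves
(a).

For (b) take $D=\lfloor\nu\rfloor$, so that $D<\nu<D+1$, and fix $L\ge4$. By
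\eqref{eq:remainder}, the events $\eta>L\eps$ and $\eta\le\eps/L$ contribute
$\mathcal O(L^{\nu-D-1}+L^{D-\nu})$ to $\eps^{-\nu}\E R$, uniformly in large $n$
and small $\eps$. On the remaining event we use \eqref{eq:nearest} with
$\lambda=\eps u$, $1/L<|u|\le L$.

By \eqref{eq:moment} and subharmonicity, $\sup_{|z|\le1}|\psi(z)|$ is tight. Since
$\psi(0)=1$, it follows that $\sup_{|z|\le L\eps}|\psi(z)-1|\to0$ in probability as
$\eps\to0$, uniformly in $n$. So the variable
$|\psi(\lambda)|^\beta\mathbf 1_{\eta'>|\lambda|}R$ converges in probability to
\[
\prod_j|1-x_j/u|^\beta-\sum_{d\le D}a_du^{-d},\qquad\text{where}\quad
\sum_da_d\tau^d=\prod_j(1-\tau x_j)^\beta .
\]
By Cauchy's formula on $|\tau|=\eps/2L$ and the arithmetic-geometric mean
inequality, this variable is bounded by a constant times an average of
$|\psi(z)|^{(k+1)\beta}$ over deterministic points $|z|\le L\eps$. The average tends
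to $1$ in probability, and by \eqref{eq:moment} also in $L^1$. So the expectations
converge, boundedly in $u$. Letting $L\to\infty$, we find that the coefficient of
$\eps^\nu$ is $\kappa\tilde I$, where
\[
\tilde I=\int_\R\bigl(\omega(u)-\omega_0(u)\bigr)du,\qquad
\omega(u)=\prod_j|u-x_j|^\beta,\quad\omega_0(u)=|u|^{k\beta}\sum_{d\le D}a_du^{-d}.
\]

It remains to identify $\tilde I$. The function
$\prod_j(u-x_j)^\beta-u^{k\beta}\sum_{d\le D}a_du^{-d}$ is analytic in the upper
half-plane, is $\mathcal O(|u|^{\nu-D-1})$ at $0$, and is
$\mathcal O(|u|^{\nu-D-2})$ at infinity. Its integral over $\R$ therefore vanishes.
Multiply by $e^{-ik\pi\theta}$ and take real parts. With $j(u)=\#\{l:x_l<u\}$ this
gives
\[
\int_\R\bigl(\cos((k-2j(u))\pi\theta)\,\omega(u)-\cos(k\pi\theta)\,\omega_0(u)\bigr)du=0 .
\]
Hence
$\cos(k\pi\theta)\tilde I=\int_\R\bigl(\cos(k\pi\theta)-\cos((k-2j(u))\pi\theta)\bigr)\omega(u)\,du$.
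Since $\cos(k\pi\theta)\ne0$, this is \eqref{eq:I}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} T.~Assiotis and J.~Najnudel.
Moments of C$\beta$E field partition function, $\Sineb$ correlations and
stochastic zeta. arXiv:2602.08739, 2026.

\bibitem{BJ} M.~Bl\"aser and G.~Jindal.
On the complexity of symmetric polynomials.
In {\em Innovations in Theoretical Computer Science}, 2019.

\bibitem{DM} P.~Deligne and G.~D. Mostow.
Monodromy of hypergeometric functions and non-lattice integral monodromy.
{\em Publ. Math. IH\'ES}, 63:5--89, 1986.

\bibitem{EJS} A.~Edelman, S.~Jeong, and S.~Schaub.
Sampling Pfaffian point processes and the symplectic Arnoldi method.
arXiv:2605.01202, 2026.

\bibitem{Fang1} W.~Fang.
Second-order fusion asymptotics for $\Sineb$ correlation functions.
arXiv:2608.23742, 2026.

\bibitem{Fang2} W.~Fang.
Critical and subcritical fusion asymptotics for $\Sineb$ correlation functions.
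arXiv:2609.07239, 2026.

\bibitem{Fang3} W.~Fang.
Fourth-order fusion asymptotics for $\Sineb$ correlation functions.
arXiv:2609.11543, 2026.

\bibitem{ForBook} P.~J. Forrester.
{\em Log-gases and random matrices}. Princeton University Press, 2010.

\bibitem{For22} P.~J. Forrester.
Joint moments of a characteristic polynomial and its derivative for the circular
$\beta$-ensemble. {\em Probab. Math. Phys.}, 3:145--170, 2022. arXiv:2012.08618.

\bibitem{Kad} K.~W.~J. Kadell.
The Selberg--Jack symmetric functions. {\em Adv. Math.}, 130:33--102, 1997.

\bibitem{KS} R.~Killip and M.~Stoiciu.
Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix
ensembles. {\em Duke Math. J.}, 146:361--399, 2009.

\bibitem{KnS} F.~Knop and S.~Sahi.
A recursion and a combinatorial formula for Jack polynomials.
{\em Invent. Math.}, 128:9--22, 1997.

\bibitem{KMS} V.~B. Kuznetsov, V.~V. Mangazeev, and E.~K. Sklyanin.
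$Q$-operator and factorised separation chain for Jack polynomials.
{\em Indag. Math.}, 14:451--482, 2003.

\bibitem{Mac} I.~G. Macdonald.
{\em Symmetric functions and Hall polynomials}.
Oxford University Press, second edition, 1995.

\bibitem{MY} K.~Mimachi and Y.~Yamada.
Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials.
{\em Comm. Math. Phys.}, 174:447--455, 1995.

\bibitem{OM} N.~Ohsaka and T.~Matsuoka.
Computational complexity of normalizing constants for the product of
determinantal point processes. arXiv:2111.14148, 2021.

\bibitem{Ok} A.~Okounkov.
On $n$-point correlations in the log-gas at rational temperature.
arXiv:hep-th/9702001, 1997.

\bibitem{Six} S.~Qiu, Y.~Qu, L.~Yuan, B.~Valk\'o, and S.~Venancio.
The pair correlation function of the $\operatorname{Sine}_6$ process.
arXiv:2607.26223, 2026.

\bibitem{QV} Y.~Qu and B.~Valk\'o.
On the pair correlation function of the $\Sineb$ process.
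arXiv:2509.15446, 2025.

\bibitem{SW} C.~D. Sinclair and J.~M. Wells.
Hyperpfaffian correlations for beta-ensembles: beta an even square integer.
arXiv:2509.05487, 2025.

\bibitem{Val} L.~G. Valiant.
The complexity of computing the permanent.
{\em Theoret. Comput. Sci.}, 8:189--201, 1979.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag.
Continuum limits of random matrices and the Brownian carousel.
{\em Invent. Math.}, 177:463--508, 2009.

\end{thebibliography}
\end{document}
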